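\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\impli}{\Rightarrow}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title[Weakly Lindel\"of determined tensor products]{An elementary approach to weakly Lindel\"of determined tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez and Rueda Zoca proved that $X\pten Y$ is weakly Lindel\"of determined (WLD) exactly when $X$ and $Y$ are WLD and every operator $X\to Y^*$ and every operator $Y\to X^*$ has separable range. We give a one-page proof that uses only the definition of a WLD space and the Hahn--Banach theorem. It shows that one of the two conditions on operators is redundant, and it applies unchanged to the injective tensor product. We also give short proofs of the other results announced in their abstract, and remove the approximation hypothesis from their extension of a theorem of Plebanek and Sobota.
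\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be an uncountable set. A functional on $\ell_2(\Gamma)$ vanishes at all but countably many of the unit vectors $e_\gamma$, and so $\ell_2(\Gamma)$ is weakly Lindel\"of determined (WLD). The tensors $e_\gamma\otimes e_{\gamma'}$ do not inherit this behaviour, since the inner product is a functional on $\ell_2(\Gamma)\pten\ell_2(\Gamma)$ equal to $1$ along the whole diagonal. In fact the diagonal spans a copy of $\ell_1(\Gamma)$, and the tensor product is not WLD.

For some smaller classes, such as weakly compactly generated (WCG) or weakly $\mathcal K$-analytic spaces, stability under projective tensor products holds if one factor has the Dunford--Pettis property, by results of Diestel \cite{die} and Talagrand \cite{tal}. For WLD spaces there is a full characterization \cite[Theorem~4.2]{amrr}:

\begin{theo}[Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez and Rueda Zoca]\label{theo:AMRR}
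For non-zero Banach spaces $X$ and $Y$, the space $X\pten Y$ is WLD if and only if $X$ and $Y$ are WLD and all operators $X\to Y^*$ and $Y\to X^*$ have norm separable range.
\end{theo}

The proof in \cite{amrr}, which is the only one we know of, rests on the structure theory of WLD spaces. For necessity, it combines the separable complementation property, the fact that WLD spaces have Corson's property~(C), and Pol's dual description of that property, to show that the range of an operator $X\to Y^*$ is $w^*$-separable. A second argument passes to norm separability, through the theorem that a WLD space with $w^*$-separable dual is separable. For sufficiency, it uses the existence of Markushevich bases in WLD spaces and the fact that such bases countably support the dual.

The purpose of this note is to prove Theorem~\ref{theo:AMRR} without any of those results. We keep two ideas of \cite{amrr}: approximating an operator by its compositions with projections, and tensoring two linearly dense sets. The change is that we follow the \emph{kernel} of the operator instead of its range. We show that the operator annihilates all but countably many elements of a linearly dense set. This condition passes to pointwise limits of sequences, and it gives norm separability of the range at once. The note is arranged as follows.

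Section~\ref{section:prelim} sets up the notation. Section~\ref{section:WLD} contains the entire proof of Theorem~\ref{theo:AMRR}, and shows that the condition on operators $Y\to X^*$ can be omitted (Theorem~\ref{theo:main}). The later sections are not needed for it.

In Section~\ref{section:WCG} we treat two results of \cite{amrr} on subspaces of WCG spaces and of Hilbert generated spaces. For $\ell_p(\Gamma)\pten\ell_q(\Delta)$, one average over signs replaces both Grothendieck's inequality and a combinatorial selection lemma.

In Section~\ref{section:inj} we turn to injective tensor products. We obtain the analogue of Theorem~\ref{theo:AMRR}, and we prove that property~(C) of $X\iten X$ forces all regular measures on the dual ball of $X$ to have countable Maharam type (Theorem~\ref{theo:MS}). This was shown in \cite{ple-sob} for $X=C(K)$ and in \cite{amrr} under an approximation hypothesis on $X$. Section~\ref{section:questions} contains two questions.

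\section{Preliminaries}\label{section:prelim}

Banach spaces are real, and the factors of a tensor product are non-zero. Operators are linear and bounded, $B_X$ is the closed unit ball of $X$, and ``separable'' refers to the norm. A set is \emph{linearly dense} if its linear span is dense. Note that every countable subset of $\overline{\spn}(D)$ lies in the closed span of a countable subset of $D$.

\subsection{Tensor products}

We follow \cite{rya}. The dual of $X\pten Y$ is isometrically the space of bounded bilinear forms on $X\times Y$, via $S(x\otimes y)=S(x,y)$. Such a form $S$ gives operators
$$
S_X:X\to Y^*,\quad S_X(x)=S(x,\cdot), \qquad\qquad S_Y:Y\to X^*,\quad S_Y(y)=S(\cdot,y),
$$
and every operator $X\to Y^*$ or $Y\to X^*$ arises in this way. The dual of $X\iten Y$ consists of those $S$ for which $S_X$ (equivalently, $S_Y$) is an integral operator. If $G\sub X$ and $H\sub Y$ are linearly dense, then $G\otimes H:=\{g\otimes h: g\in G,\ h\in H\}$ is linearly dense in both tensor products.

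\subsection{Weakly Lindel\"of determined spaces}\label{subsection:WLD}

As in \cite{amrr}, a Banach space $X$ is \emph{WLD} if there is an injective, $w^*$-to-pointwise continuous operator $\Phi$ from $X^*$ into the space of bounded, countably supported functions on some set $\Gamma$. For $G\sub X$ and $x^*\in X^*$ put
$$
\supp_G(x^*):=\{g\in G:\ x^*(g)\neq0\}.
$$

\begin{defi}
A \emph{generator} of $X$ is a linearly dense set $G\sub X$ such that $\supp_G(x^*)$ is countable for every $x^*\in X^*$.
\end{defi}

It is well known that \emph{$X$ is WLD if and only if it has a generator}, and this merely rewords the definition. Indeed, the coordinates of $\Phi$ are $w^*$-continuous functionals, hence evaluations at points $x_\gamma\in X$, and these points are linearly dense because $\Phi$ is injective. Conversely, rescale the elements of a generator $G$ so that they lie in $B_X$, and let $\Phi(x^*)=(x^*(g))_{g\in G}$.

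\emph{If $Q:Z\to X$ is an onto operator and $W$ is a generator of $Z$, then $Q(W)$ is a generator of $X$}, because $\supp_{Q(W)}(x^*)=Q(\supp_W(x^*\circ Q))$.

\section{WLD spaces and projective tensor products}\label{section:WLD}

Theorem~\ref{theo:AMRR} is the equivalence of (i) and (ii) below.

\begin{theo}\label{theo:main}
For Banach spaces $X$ and $Y$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X\pten Y$ is WLD.
\item[(ii)] $X$ and $Y$ are WLD, and all operators $X\to Y^*$ and $Y\to X^*$ have separable range.
\item[(iii)] $X$ and $Y$ are WLD, and all operators $X\to Y^*$ have separable range.
\end{enumerate}
\end{theo}

We need one lemma. It is a standard construction of projections in the tradition of Amir and Lindenstrauss \cite{ami-lin} (cf.\ \cite{fgmz,kub}), and we prove it in full.

\begin{lem}\label{lem:projection}
Let $G$ be a generator of $X$. Every countable set $C\sub G$ is contained in a countable set $A\sub G$ for which there is an operator $P:X\to X$ with $\|P\|\le1$, $P(g)=g$ for $g\in A$, and $P(g)=0$ for $g\in G\setminus A$.
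\end{lem}

\begin{proof}
Let $C_0:=C$. Given a countable set $C_n\sub G$, its span is separable, so there is a countable set $D_n\sub B_{X^*}$ such that $\|x\|=\sup_{x^*\in D_n}|x^*(x)|$ for all $x\in\spn(C_n)$. Put
$$
C_{n+1}:=C_n\cup\bigcup_{x^*\in D_n}\supp_G(x^*),
$$
and let $A:=\bigcup_nC_n$. Take $x\in\spn(A)$ and $z\in\spn(G\setminus A)$. Then $x\in\spn(C_n)$ for some $n$, and all elements of $D_n$ vanish at $z$. Hence
$$
\|x\|=\sup_{x^*\in D_n}|x^*(x+z)|\le\|x+z\|.
$$
So $x+z\mapsto x$ is a well-defined linear contraction on the dense subspace $\spn(G)$. Let $P$ be its continuous extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Write $Z:=X\pten Y$. The implication (ii)$\impli$(iii) is trivial.

(iii)$\impli$(i) Let $G$ and $H$ be generators of $X$ and $Y$. We check that $G\otimes H$ is a generator of $Z$. Given $S\in Z^*$, take a dense sequence $(y_n^*)$ in $S_X(X)$. The set $B:=\bigcup_n\supp_H(y_n^*)$ is countable, and $S(\cdot,h)=0$ for every $h\in H\setminus B$. Thus $S(g,h)\ne0$, for $g\in G$ and $h\in H$, requires $h\in B$ and $g\in\supp_G(S(\cdot,h))$. There are only countably many such pairs.

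(i)$\impli$(ii) Let $W$ be a generator of $Z$. For any non-zero $y^*\in Y^*$, the map $x\otimes y\mapsto y^*(y)x$ defines an operator from $Z$ onto $X$. Hence $X$ has a generator $G$, and likewise $Y$ has one. Fix $S\in Z^*$. By symmetry, it suffices to show that $S_X$ has separable range.

For $A\sub G$ put $Z_A:=\overline{\spn}(A\otimes Y)$. Since $Z_G=Z$, every countable subset of $Z$ lies in $Z_A$ for some countable $A\sub G$. So, starting from $S_0:=S$, Lemma~\ref{lem:projection} lets us choose recursively countable subsets $A_1\sub A_2\sub\cdots$ of $G$, with associated operators $P_n$, and functionals $S_n\in Z^*$ such that
$$
\supp_W(S_{n-1})\sub Z_{A_n}
\qquad\text{and}\qquad
S_n(x,y)=S(P_n(x),y)
\qquad(n\ge1).
$$
Observe that $\|S_n\|\le\|S\|$ and that $S_n=S$ on $Z_{A_n}$.

For each $w\in W$ we have $S_n(w)=S(w)$ for all large $n$. Indeed, if $S_k(w)\neq0$ for some $k\ge0$, then $w\in Z_{A_n}$ for all $n>k$; otherwise $S_n(w)=0=S(w)$ for all~$n$. As $W$ is linearly dense and $(S_n)$ is bounded, $S_n\to S$ pointwise on $Z$. Consequently,
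$$
S(g,y)=\lim_n S(P_n(g),y)=0
\qquad\text{for all } g\in G\setminus\bigcup_nA_n \text{ and } y\in Y.
$$
Thus $S_X(G)$ is countable, and $S_X(X)\sub\overline{\spn}(S_X(G))$ is separable.
\end{proof}

The recursion in the last implication adapts the classical proof that $\Sigma$-products of lines are Fr\'echet--Urysohn (see, e.g., \cite{kal}).

\section{Subspaces of WCG spaces and of Hilbert generated spaces}\label{section:WCG}

Like \cite{amrr}, we use the following criteria (see \cite{fgmz} and \cite[Theorems~6.13 and~6.30]{hmvz}).

\begin{theo}\label{theo:criteria}
A Banach space $Z$ is a subspace of a WCG space (resp., of a Hilbert generated space) if and only if it has a linearly dense set $G\sub B_Z$ with this property: for each $\varepsilon>0$ one can write $G=\bigcup_{n\in\N}G_n^\varepsilon$ so that, for all $n\in\N$ and $z^*\in B_{Z^*}$, the set $\{g\in G_n^\varepsilon:|z^*(g)|>\varepsilon\}$ is finite (resp., has fewer than $n$ elements).
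\end{theo}

The next result is \cite[Corollary~5.21]{amrr}. The proof is the one given there, without the quantitative notions, which compact operators do not require.

\begin{theo}
If $X$ and $Y$ are subspaces of WCG spaces and all operators $X\to Y^*$ are compact, then $X\pten Y$ is a subspace of a WCG space.
\end{theo}

\begin{proof}
Take $G\sub B_X$ and $H\sub B_Y$ as in Theorem~\ref{theo:criteria}. Fix $\varepsilon>0$, $n,m\in\N$ and a form $S$ with $\|S\|\le1$. Choose a finite $\varepsilon/2$-net $F$ in $S_X(B_X)\sub B_{Y^*}$. All but finitely many $h\in H_m^{\varepsilon/2}$ satisfy $\max_{y^*\in F}|y^*(h)|\le\varepsilon/2$, and hence $\|S(\cdot,h)\|\le\varepsilon$. The operator $S_Y=(S_X)^*|_Y$ is compact too, so in the same way $\|S(g,\cdot)\|\le\varepsilon$ for all but finitely many $g\in G_n^{\varepsilon/2}$. Therefore $|S|$ exceeds $\varepsilon$ at only finitely many points of $G_n^{\varepsilon/2}\otimes H_m^{\varepsilon/2}$. These sets cover $G\otimes H$, and Theorem~\ref{theo:criteria} applies.
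\end{proof}

We now come to \cite[Theorem~6.2]{amrr}. The counting estimate in our proof is a weak form of the inequalities of Hardy and Littlewood \cite{har-lit}.

\begin{theo}
Let $\Gamma,\Delta$ be non-empty sets and let $1<p,q<\infty$ satisfy $1/p+1/q<1$. Then $\ell_p(\Gamma)\pten\ell_q(\Delta)$ is a subspace of a Hilbert generated space.
\end{theo}

\begin{proof}
Let $(e_i)$ and $(f_j)$ be the unit vector bases, and put $s:=(1-1/p-1/q)^{-1}$. Fix $\varepsilon>0$ and a form $S$ with $\|S\|\le1$. Suppose that $I\sub\Gamma$ has $m\geq1$ elements and that for each $i\in I$ there is $j(i)\in\Delta$ with $|S(e_i,f_{j(i)})|>\varepsilon$. Let $\sigma_i$ be the sign of $S(e_i,f_{j(i)})$, and let $r_j$, for $j\in J:=\{j(i):i\in I\}$, be independent symmetric random signs. Since $|J|\le m$,
$$
m\varepsilon<\sum_{i\in I}|S(e_i,f_{j(i)})|
=\mathbb E\,S\Big(\sum_{i\in I}\sigma_ir_{j(i)}e_i,\ \sum_{j\in J}r_jf_j\Big)\le m^{1/p}m^{1/q},
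$$
so $m<\varepsilon^{-s}$. Thus the entries of the matrix $(S(e_i,f_j))$ of modulus greater than $\varepsilon$ lie in at most $\varepsilon^{-s}$ rows and, by symmetry, in at most $\varepsilon^{-s}$ columns. There are at most $\varepsilon^{-2s}$ of them. Apply Theorem~\ref{theo:criteria} to $G=\{e_i\otimes f_j: i\in\Gamma,\ j\in\Delta\}$, with $G_n^\varepsilon=G$ for one $n>\varepsilon^{-2s}$ and $G_n^\varepsilon=\emptyset$ for all other $n$.
\end{proof}

\section{Injective tensor products}\label{section:inj}

The following contains \cite[Theorem~7.3]{amrr}.

\begin{theo}
Theorem~\ref{theo:main} remains true when $X\pten Y$ is replaced by $X\iten Y$ and ``operators'' by ``integral operators''.
\end{theo}

\begin{proof}
Repeat the proof with $Z:=X\iten Y$. The maps $x\otimes y\mapsto y^*(y)x$ are still bounded. The operators $P_n\otimes\mathrm{id}_Y$ are contractions for the injective norm, so $S_n=S\circ(P_n\otimes\mathrm{id}_Y)$ still belongs to $Z^*$ and satisfies $\|S_n\|_{Z^*}\le\|S\|_{Z^*}$.
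\end{proof}

A Banach space $Z$ has \emph{property~(C)} if a family of closed convex subsets of $Z$ has a common point whenever all its countable subfamilies do. We use the following theorem of Pol \cite{pol}: if $Z$ has property~(C) and $D\sub B_{Z^*}$, then every point of $\overline D^{\,w^*}$ lies in the $w^*$-closed convex hull of a countable subset of $D$.

The next theorem is proved in \cite[Corollary~7.7]{amrr} for spaces $X$ with the bounded separable approximation property, using the same bilinear form $S$ as below. We approximate $S$ by means of conditional expectations, which are available whatever $X$ is.

\begin{theo}\label{theo:MS}
If $X\iten X$ has property~(C), then $L_1(\mu)$ is separable for every regular Borel probability measure $\mu$ on $K:=(B_{X^*},w^*)$.
\end{theo}

\begin{proof}
Regard the elements of $X$ as continuous functions on $K$. For a $\sigma$-algebra $\Sigma$ of Borel sets, let $E_\Sigma$ be the conditional expectation, an orthogonal projection in $L_2(\mu)$. If $\Sigma$ is finite, with non-null atoms $C_1,\dots,C_k$, then
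$$
S_\Sigma(x,y):=\int E_\Sigma(x)E_\Sigma(y)\,d\mu=\sum_{i=1}^k\mu(C_i)\,x_i^*(x)\,x_i^*(y),
$$
where $x_i^*(x):=\mu(C_i)^{-1}\int_{C_i}x\,d\mu$. Since $x_i^*\in B_{X^*}$, we have $S_\Sigma\in B_{(X\iten X)^*}$. Along the directed set of finite $\Sigma$, we have $E_\Sigma(x)\to x$ in $L_2(\mu)$. So the bounded net $(S_\Sigma)$ is $w^*$-convergent to the form $S(x,y):=\int xy\,d\mu$.

By Pol's theorem, $S$ lies in the $w^*$-closed convex hull of some sequence $(S_{\Sigma_n})$. Let $\Sigma$ now be the $\sigma$-algebra generated by $\bigcup_n\Sigma_n$. For every $x\in X$,
$$
\|x\|_2^2=S(x,x)\le\sup_n\|E_{\Sigma_n}(x)\|_2^2\le\|E_\Sigma(x)\|_2^2,
$$
whence $x=E_\Sigma(x)$ a.e. The functions in $C(K)$ that agree a.e.\ with a $\Sigma$-measurable function therefore form a closed subalgebra containing $X$ and the constants. By the Stone--Weierstrass theorem it is all of $C(K)$, which is dense in $L_1(\mu)$. Hence $L_1(\mu)=L_1(\mu|_\Sigma)$, and this space is separable because $\Sigma$ is countably generated.
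\end{proof}

A compact space $L$ embeds in $(B_{C(L)^*},w^*)$, and $C(L)\iten C(L)=C(L\times L)$. So Theorem~\ref{theo:MS} includes \cite[Theorem~5.6]{ple-sob}: if $C(L\times L)$ has property~(C), then all regular Borel probability measures on $L$ have countable Maharam type. By an example of Koszmider and Silber \cite{kos-sil}, it is consistent that property~(C) of $C(L)$ alone does not suffice.

\section{Questions}\label{section:questions}

Our arguments leave two matters about property~(C) undecided.
\begin{enumerate}
\item[(a)] If $X\pten Y$ has property~(C), must every operator $X\to Y^*$ have $w^*$-separable range? This holds under an approximation hypothesis on $X$ \cite[Corollary~3.11]{amrr}, and Theorem~\ref{theo:MS} suggests asking whether that hypothesis is needed.
\item[(b)] (From \cite[Section~8]{amrr}.) Does the implication (ii)$\impli$(i) of Theorem~\ref{theo:main} hold with property~(C) in place of WLD?
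\end{enumerate}

\end{document}
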